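\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\syn}{\operatorname{syn}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Fault-Tolerant Computation with Arbitrary Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every stabilizer code is known to support universal fault-tolerant
computation. I show that the stabilizer is not needed. Any code that corrects
$t$ errors in $n$ qubits has gadgets for error correction and universal
computation which tolerate $t$ faults, use $O(t\log(n/t))$ ancilla qubits, and
reach accuracy $\epsilon$ at a cost polylogarithmic in $1/\epsilon$. I then ask
when $\epsilon$ can be zero. It can for every code spanned by vectors with
algebraic amplitudes. For pure codes this condition, up to one-qubit unitaries,
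is also necessary. In particular, there is a six-qubit code of distance three
none of whose codewords can be prepared by a circuit in which one fault causes
only one error.
\end{abstract}

\maketitle

A quantum code can protect a computation only if its errors can be corrected,
and its gates performed, by circuits that are themselves faulty.
Shor~\cite{shor} showed how to do this for a special family of codes, and
DiVincenzo and Shor~\cite{ds} extended the error correction to all stabilizer
codes. Gottesman~\cite{gottesman} then proved that every stabilizer code
supports universal fault-tolerant computation. Later work has made these
constructions cheaper and more uniform. Chao and Reichardt~\cite{chao} correct
any stabilizer code of distance $d$ with $d+1$ ancillas, and Papadopoulos and
Ayanzadeh~\cite{papa} give a universal set of gates that treats all stabilizer
codes alike. All of this relies on the code space being defined by Pauli
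operators.

Many interesting codes are not of this kind. Some hold more information than
any stabilizer code of the same length and distance~\cite{yu}, and some have
transversal gates that no stabilizer code has~\cite{kt1}. Recovery procedures
for such codes are known~\cite{kl,li,kao,ob}, but making them fault-tolerant
has been left as an open problem~\cite{ouyang,kt2}. The difficulty is that a
recovery circuit takes the data through states that belong to no code, and a
single fault at such a moment can destroy the encoded information.

One way around this is to move the data temporarily into a more convenient
code. The closest earlier work is that of Christandl, Fawzi, and
Goswami~\cite{cfg1}, who build on Kitaev's framework~\cite{kitaev}. They encode
each qubit separately and protect any circuit with quantum input and output, up
to noise on the input and output qubits. The space overhead has since been
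reduced to a constant factor~\cite{by,cfg2}. Those results concern a constant
rate of noise, and they bound the rate of errors left at the boundary. I study
instead the requirement of Ref.~\cite{gottesman}, that each fault cause at most
one error, for any number of faults up to the number $t$ that the code can
correct.

I prove three things. First, every code has a universal set of gadgets that
meet this requirement to any accuracy $\epsilon$, with only $O(t\log(n/t))$
qubits added to the data. For fixed $t$, the ancillas are thus logarithmic in
the length of the block. Second, if the code is spanned by vectors whose
amplitudes are algebraic numbers, there are gadgets that meet the requirement
exactly. Third, a pure code has exact gadgets only if one-qubit unitaries can
bring it to this form. The last two results together decide which pure codes
are exactly fault-tolerant.

\section{Faults and Gadgets}
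\label{model}

A {\em gadget} is a circuit of $\ket{0}$ preparations, one- and two-qubit
unitary gates, and measurements in the computational basis. It is directed by a
reliable classical computer, whose work I do not count. Any two qubits may
interact, and a measured qubit may be prepared again. Each operation is a
{\em location}, and so is each time step for which a qubit waits. A {\em fault}
is an arbitrary operator applied to the qubits of one location, just after it,
or just before it in the case of a measurement.

A {\em branch} is the list of all measurement results in a finished run. I
regard discarded qubits as measured. The branch fixes the sequence of locations
and the classical output. Together with a choice of faults, it determines a
linear operator $M$ from the input qubits to the output qubits.

Let $\cE_s$ be the linear span of the Pauli operators of weight at most $s$. An
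$((n,K,d))$ code $C$ is the range of an isometry $B$ from $\mathbb{C}^K$ into
$n$ qubits such that $B^\dagger EB$ is a scalar for every
$E\in\cE_{d-1}$~\cite{kl}. Its projector is $\Pi=BB^\dagger$. The code is
{\em pure} if this scalar is zero for every Pauli operator of weight between $1$
and $d-1$. Fix $t\geq1$ with $2t+1\leq d$.

Consider a logical operation with Kraus operators $L_y$, where $y$ is its
classical output. I call a gadget for it {\em exactly fault-tolerant} if, with
$s\leq t$ faults, it finishes with probability one and every branch with output
$y$ satisfies
\begin{align}
&\text{for each }E\in\cE_{t-s}\text{ there is }E'\in\cE_s\text{ with }
  MEB=E'BL_y, \label{ft1}\\
&\text{the range of }M\text{ lies in the span of }\cE_sC. \label{ft2}
\end{align}
These are the usual conditions~\cite{agp}, written for operators. Error
correction is the case $L=I$. For a gate on two blocks, replace $B$ by
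$B\otimes B$ and count weights over both blocks together. A preparation has no
input, so (\ref{ft1}) reads $M=E'B\ket{0}$. A destructive measurement has no
quantum output, so $E'B$ is replaced by a scalar. Both conditions are linear in
each fault. It is therefore enough to check them for Pauli faults, and in the
constructions below all faults are Pauli operators.

A gadget is fault-tolerant {\em to accuracy} $\epsilon$ if, for each pattern of
$s\leq t$ Pauli faults, it is within diamond distance $\epsilon$ of a process
whose Kraus operators satisfy (\ref{ft1}) and (\ref{ft2}). I write $H$ for the
Hadamard gate and $T$ for $\mathrm{diag}(1,e^{i\pi/4})$.

\section{A Protected Register}
\label{register}

The gadgets will do their work in a small register kept in a stabilizer code. I
call the qubits outside it {\em bare}. The ingredients of this section are
standard, but we need to know exactly where the errors go.

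{\em For any $m$ there is a register of $O(m+t)$ physical qubits, with $m$
logical slots, that behaves as follows when at most $t$ faults occur in total.
Clifford gates, $T$ gates, and measurements on the slots are perfect. A bare
qubit can be loaded into an empty slot, and a slot can be stored to a bare
qubit. The only effect of the faults is to put Pauli errors on qubits while they
are bare, with at most one single-qubit error for each fault. Each operation
takes $\mathrm{poly}(m,t)$ steps.}

I will use the following repetition rule several times. Repeat a round of
commuting measurements until $t+1$ consecutive rounds give the same report. One
of those rounds has no fault, and I call it the {\em clean} round. Consecutive
rounds without faults agree, so at most $(t+1)^2$ rounds are needed.

We first need cat states~\cite{shor}. Prepare $k$ qubits in $\ket{+}$ and
measure the operators $Z_jZ_{j+1}$ under the repetition rule. Each measurement
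uses a helper qubit as the target of two CNOTs. After the clean round the qubits
are in the state $\ket{x}\pm\ket{\bar x}$, where $\bar x$ is the complement of
the string $x$, and the report determines the pair $\{x,\bar x\}$. Only $Z$
errors can pass from the helper back to the cat, so each later fault flips at
most one bit. When the rounds end, apply $X^x$. With $s$ faults the result is
$\ket{0\cdots0}\pm\ket{1\cdots1}$ with at most $s$ bits flipped. With no faults
the sign is $+$.

To measure a Pauli operator $P$ of weight $k$, let each cat qubit control one
factor of $P$. Then measure the cat qubits in the $X$ basis and report the
parity. A flipped cat qubit causes one error in the data, and so does a fault in
a controlled gate. With $s$ faults, each branch therefore acts as a multiple of
\begin{equation}
F\,(I\pm P)/2,\qquad F\text{ a Pauli operator of weight at most }s.
\label{weak}
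\end{equation}
If $s=0$, the reported sign is the true one.

By the quantum Gilbert--Varshamov bound~\cite{crss}, there is a stabilizer code
of distance at least $2t+1$ that encodes $m'$ qubits in $O(m'+t)$ qubits. Take
$m'=m+O(\log(t+1))$; the extra slots are for $T$ gates. To initialize the
register, measure the stabilizer generators and all the logical $Z$ operators
under the repetition rule. Then apply a Pauli operator that changes every
reported sign to $+1$. The only errors left are those that came after the clean
round. From now on the register holds a codeword with a Pauli error $F$, whose
weight is at most the number of faults so far. We never need to remove $F$.

Suppose we want to measure $\overline{P}\otimes Q$, where $\overline{P}$ is a
logical Pauli operator and $Q$ is a Pauli operator on at most one bare qubit.
Apply the repetition rule to rounds that measure all the stabilizer generators
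and $\overline{P}\otimes Q$. Moving the errors in (\ref{weak}) past the
projectors shows that the whole procedure is one projection
$(I\pm\overline{P}\otimes Q)/2$ followed by a Pauli error. The reported syndrome
is that of $F$ during the clean round. Since $F$ has weight at most $t$, this
determines $F$ up to a stabilizer. We thus know whether $F$ anticommutes with
$\overline{P}$, and we correct the reported sign accordingly.

An error on the bare qubit can still change the sign, but only if it comes
before the clean round. We may regard such errors as preceding a perfect
measurement, and the others as following it. Each branch is a multiple of an
ideal projector, with errors before and after it, and the multiple does not
depend on the encoded state. Conservation of probability then gives the results
their ideal probabilities.

Clifford gates on the slots need no quantum operations~\cite{gottesman,bss}. If
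the encoding isometry is $B_0$, we perform $U$ by declaring it to be
$B_0U^\dagger$. The classical computer just updates its list of logical Pauli
operators. A slot is reset by measuring it and applying a logical Pauli
operator.

To load a bare qubit $q$, put a slot in the state $\ket{+}$. Measure
$\overline{Z}\otimes Z_q$ and then $X_q$, with results $(-1)^a$ and $(-1)^b$,
and apply $\overline{Z}^b\overline{X}^a$. This teleports $q$ into the slot.
Storing is the same with the two roles exchanged. Only Pauli measurements and
Pauli corrections are involved, so a Pauli error on $q$ at any stage becomes a
Pauli error on the teleported qubit. We count it as occurring before the load,
or after the store. No other slot is affected.

Finally, a $T$ gate can be performed with Clifford operations by consuming the
state $T\ket{+}$. Prepare this state on a bare qubit and load it. Call the
result a state of level $0$. It is wrong only if some fault has put an error on
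it.

To make a state of level $\ell$, use the distillation of Bravyi and
Kitaev~\cite{bk} inside the register. Encode $\ket{+}$ in the $[[15,1,3]]$ code,
on which bitwise $T$ acts as $T^\dagger$. Apply $T$ to each of the fifteen
qubits, making and consuming states of level $\ell-1$ one at a time. Measure the
stabilizer and start again if the syndrome is nontrivial. Otherwise decode and
apply the Clifford gate $T^2$.

A wrong input state puts some operator on one of the fifteen qubits, and two
such operators are either detected or harmless. A wrong output therefore needs
three wrong inputs, so a wrong state of level $\ell$ needs $3^\ell$ faults. Take
the least $\ell$ with $3^\ell>t$. Then the output is never wrong, and the
recursion occupies $O(\ell)$ slots. Every restart needs a wrong input, so there
are at most $t$ restarts at each level. We use $O(15^\ell t)=\mathrm{poly}(t)$
states of level $0$ in all. This completes the construction of the register.

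\section{Sweeping the Block}
\label{sweep}

We could now load a whole block into the register, but that would take
$\Omega(n)$ ancillas. Instead I will leave the block bare and keep only a few
parity checks of it in the register. Checks of this sort appear in Fujiwara's
codes assisted by less noisy qubits~\cite{fujiwara} and in coherent parity check
codes~\cite{roffe}. Here they must be computed and replaced while faults
continue to occur.

{\em Let $\Lambda$ be any adaptive circuit of $H$, $T$, CNOT, and measurements
on $n$ qubits. There is a gadget on the same qubits, with $O(t\log(2+n/t))$
ancillas and $\mathrm{poly}(n,t)$ locations for each step of $\Lambda$, that
acts as follows when $s\leq t$ faults occur. It applies a Pauli operator
$E_{\rm in}$, chosen independently of the input. It then runs $\Lambda$
perfectly and applies a Pauli operator $E_{\rm out}$. The weights of
$E_{\rm in}$ and $E_{\rm out}$ add up to at most $s$.}

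Choose vectors $u_j,v_j\in\mathbb{F}_2^r$ for $j=1,\ldots,n$. For a Pauli
operator $E\propto\prod_jX_j^{a_j}Z_j^{b_j}$, define
\begin{equation}
\syn(E)=\sum_j(a_jv_j+b_ju_j)\in\mathbb{F}_2^r.
\end{equation}
If the vectors are random and $E$ is not a scalar, $\syn(E)$ is uniformly
distributed. When $2^r>\sum_{w\leq2t}\binom{n}{w}3^w$, some choice therefore
makes $\syn(E)$ nonzero for all weights from $1$ to $2t$. This needs only
$r=O(t\log(2+n/t))$. With this choice, $\syn(E)$ determines $E$ among the Pauli
operators of weight at most $t$.

For a set $R$ of $r$ slots, define the Clifford gates
\begin{equation}
V_j(R)=\sum_{x\in\mathbb{F}_2^r}\ket{x}\bra{x}_R\otimes
X_j^{u_j\cdot x}Z_j^{v_j\cdot x},\qquad V(R)=\prod_jV_j(R).
\end{equation}
The $V_j(R)$ commute with each other, and each touches only one qubit of the
block. Commuting $E$ past the Pauli operator controlled by $x$ gives the sign
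$(-1)^{x\cdot\syn(E)}$. Therefore
\begin{equation}
V(R)^\dagger\,E\,V(R)=Z_R^{\syn(E)}\otimes E.
\label{kick}
\end{equation}

The gadget is a sequence of {\em sweeps}, one for each step of $\Lambda$ and one
more at the end. Between sweeps the state is
\begin{equation}
E\,V(R)\left(\ket{+}^{\otimes r}_R\otimes D\ket{\phi}\right).
\label{invariant}
\end{equation}
Here $\ket{\phi}$ is the state that $\Lambda$ should have reached, $D$ is a
Pauli operator known to the classical computer, and $E$ consists of the errors
on each qubit since it was last stored. Call the one or two qubits involved in
the next step of $\Lambda$ {\em active}. A sweep uses a second set $R'$ of $r$
slots and goes as follows.
\begin{enumerate}
\item Prepare $R'$ in $\ket{+}^{\otimes r}$.
\item For each $j$ in turn, load qubit $j$, apply $V_j(R)^\dagger$, and undo the
$j$th factor of $D$. If $j$ is active, keep it in the register. Otherwise apply
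$V_j(R')$ and store it.
\item Measure $R$ in the $X$ basis, and find the Pauli operator of weight at
most $t$ with that syndrome. Undo its factors on the active qubits, and record
its other factors as the new $D$.
\item Perform the step of $\Lambda$ on the active qubits. Apply $V_j(R')$ to
each of them and store it. Exchange the names of $R$ and $R'$.
\end{enumerate}

Errors can strike the block throughout a sweep. However, each qubit is visited
only once, and an error on it commutes with everything done for the other
qubits. An error before its visit can therefore be moved to the start of the
sweep and included in $E$. An error after its visit can be moved to the end,
where it belongs to the next sweep. Also, $V_j(R)^\dagger$ commutes with
$V_k(R')$ when $j\neq k$, so we may suppose that all of $V(R)^\dagger$ acts
first.

By (\ref{kick}), the measurement of $R$ then gives exactly $\syn(E)$, and the
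block is left in $E\ket{\phi}$ apart from the new checks. Since $E$ has weight
at most $t$, step 3 identifies it. The active qubits are thus free of errors in
step 4, and the operation on them commutes with the new $D$ and with the checks
on the other qubits. This restores (\ref{invariant}).

In the first sweep there is no $R$, so we omit $V_j(R)^\dagger$ and step 3, and
we take $D=I$. The errors that precede the first loads form $E_{\rm in}$. The
loads reveal nothing about the data, so $E_{\rm in}$ is independent of the
input. In the last sweep there is no $R'$ and no active qubit. After step 2 the
set $R$ is unentangled with the block, and we discard the register. The last
$E$, together with any errors after the final stores, forms $E_{\rm out}$. Each
fault contributes at most one single-qubit error, so the two weights add up to
at most $s$. The register needs only $2r+O(1)$ slots, which gives the stated
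number of ancillas.

\section{Gates for any Quantum Code}
\label{anycode}

We can now drop the stabilizer from Gottesman's theorem.

{\em Let $C$ be any $((n,K,d))$ code with $K\geq2$, and let $2t+1\leq d$. For
every $\epsilon>0$ there are gadgets, fault-tolerant to accuracy $\epsilon$, for
error correction, for preparing and measuring logical basis states, and for any
logical gate on one or two blocks. They use $O(t\log(n/t))$ ancillas and at most
$2^{O(n)}\,\mathrm{polylog}(1/\epsilon)$ locations.}

First we need an ideal recovery circuit. The Knill--Laflamme
conditions~\cite{kl} provide operators $E_k\in\cE_t$ such that the maps $E_kB$
are isometries whose ranges are orthogonal and together span $\cE_tC$. Let
$\ket{\omega_l}$ be an orthonormal basis for the rest of the space. Measure the
projectors onto these ranges and vectors one after another, until one of them
gives a positive answer. Each measurement can be made by a unitary that flips a
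single workspace qubit, which we reset beforehand. Then apply a unitary that
takes $E_kB$ to $B$, or $\ket{\omega_l}$ to $B\ket{0}$. The Kraus operators of
this recovery are
\begin{equation}
BB^\dagger E_k^\dagger\qquad\text{and}\qquad B\ket{0}\bra{\omega_l}.
\end{equation}
Each has its range in $C$, and each takes $EB$ to a multiple of $B$ when
$E\in\cE_t$.

Let $\Lambda$ consist of this recovery on each input block, followed by the
desired logical operation. A logical gate is performed by any unitary that
extends it from the code space. To measure, rotate the logical basis to
computational basis states and measure those. To prepare, reset the block and
rotate $\ket{0\cdots0}$ to $B\ket{0}$. In each case, every Kraus operator
$\Lambda_z$ of $\Lambda$ has its range in the output code space, and
\begin{equation}
\Lambda_zEB\propto BL_y\qquad(E\in\cE_t),
\label{ideal}
\end{equation}
where $y$ is the logical result contained in the record $z$.

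Suppose for the moment that the register can perform the gates of $\Lambda$.
Apply section~\ref{sweep} to the input blocks and the workspace qubit. With $s$
faults, each branch has
\begin{equation}
M\propto E_{\rm out}\Lambda_zE_{\rm in}.
\end{equation}
This gives (\ref{ft2}) at once. If $E\in\cE_{t-s}$, then
$E_{\rm in}E\in\cE_t$, so (\ref{ideal}) gives (\ref{ft1}). The quantum Singleton
bound gives $n>4t$, so the number of ancillas is $O(t\log(n/t))$.

In general we must approximate the gates. Every run of $\Lambda$ can be written
with $2^{O(n)}$ CNOTs and one-qubit gates~\cite{barenco}. By the
Solovay--Kitaev theorem~\cite{kitaev,dn}, each one-qubit gate can be
approximated to within $\epsilon/2^{O(n)}$ by polynomially many $H$ and $T$
gates in $n+\log(1/\epsilon)$. The resulting circuit $\Lambda'$, including its
measurement record, is within diamond distance $\epsilon$ of $\Lambda$. The
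faulty gadget applies $E_{\rm in}$, then $\Lambda'$, then $E_{\rm out}$.
Replacing $\Lambda'$ by $\Lambda$ changes this process by at most $\epsilon$ and
produces one that satisfies (\ref{ft1}) and (\ref{ft2}). This proves the claim.

The factor $2^{O(n)}$ comes only from the ideal circuit. If the code has an
ideal circuit of polynomial size, then section~\ref{sweep} gives a gadget of
polynomial size, with the workspace of that circuit counted among the data
qubits.

It is important that the cost grows so slowly with $1/\epsilon$. Suppose each
location suffers a Pauli fault independently with probability $p$. Pad the
gadgets to a common length, and let $S$ bound their number of locations. By
(\ref{ft1}), the errors leaving a gadget are no more numerous than its own
faults. Apart from the inaccuracy $\epsilon$, a gadget can therefore fail only
if it and the at most two gadgets feeding it contain more than $t$ faults
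between them. The error per gadget is $O(\epsilon+(Sp)^{t+1})$. For any fixed
code, choosing $\epsilon=p^{t+1}$ makes this
$p^{t+1}\,\mathrm{polylog}(1/p)$, so the full distance of the code is put to
use.

\section{Algebraic Codes}
\label{algebraic}

Call a code {\em algebraic} if it is spanned by vectors whose amplitudes are
algebraic numbers. Algebraic numbers are closed under complex conjugation and
square roots, so Gram--Schmidt then gives an algebraic $B$. An equivalent
condition is that $\Pi$ have algebraic entries.

{\em An algebraic code has exactly fault-tolerant gadgets for error correction,
preparation, measurement, and every logical gate with algebraic entries. Each
gadget uses a fixed number of qubits. With at most $t$ faults, the probability
that it runs for more than $\ell$ steps decays exponentially in $\ell$. The same
holds for any code obtained from an algebraic one by one-qubit unitaries.}

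The algebraic gates are dense, so this is a universal set. The last sentence of
the claim follows from the rest, because we can undo the one-qubit unitaries at
the start of a gadget and redo them at the end. They preserve each $\cE_s$.

For an algebraic code, all the unitaries in the circuit $\Lambda$ of
section~\ref{anycode} can be chosen algebraic. Their decomposition into
elementary gates~\cite{barenco} needs only arithmetic, conjugation, and square
roots. Up to global phases, it produces $H$, CNOT, and gates
$\mathrm{diag}(1,\alpha)$ with $\alpha$ algebraic and $|\alpha|=1$. It is
therefore enough to perform $\mathrm{diag}(1,\alpha)$ perfectly in the register,
which we may enlarge as needed. I will build this gate in four stages.

First, the register can apply any rational matrix $A$ with postselection, as a
linear combination of unitaries~\cite{cw}. Pad $A$ with zeros to a square matrix
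on some number of qubits, and expand it in the operators $X^aZ^b$. The
coefficients are rational. Multiply by twice a common denominator and add
cancelling pairs $I,-I$. This writes a positive multiple of $A$ as a sum of
exactly $2^k$ terms $\pm X^aZ^b$, for some $k$. Let $Q$ be the circuit that
applies $H$ to $k$ index qubits, applies the term they select, and applies $H$
again. It needs only Clifford and Toffoli gates, which are exact products of
$H$, $T$, and CNOT. On the index qubits,
\begin{equation}
\bra{0}Q\ket{0}=\gamma A\qquad\text{for some }\gamma>0.
\end{equation}

Second, if $A$ is orthogonal we can remove the postselection by the alternating
measurements of Marriott and Watrous~\cite{mw}. Let $P_0$ project the index
qubits onto $\ket{0}$, and let $P_1=Q^\dagger P_0Q$. Then
$P_0P_1P_0=\gamma^2P_0$. Starting from $\ket{0}\ket{\phi}$, measure $P_1$ and
$P_0$ alternately until $P_1$ gives a positive answer. The state stays in the
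plane spanned by $\ket{0}\ket{\phi}$ and $P_1\ket{0}\ket{\phi}$, with
coefficients independent of $\phi$. The first attempt succeeds with probability
$\gamma^2$, and each later one with probability $2\gamma^2(1-\gamma^2)$. On
success, applying $Q$ leaves $\ket{0}\otimes A\ket{\phi}$.

Third, the register can prepare any nonzero vector $\chi$ with entries in
$\mathbb{Q}(\alpha)$, up to normalization. Let $f$ be the minimal polynomial of
$\alpha$ over $\mathbb{Q}$, of degree $g$. Identify complex polynomials modulo
$f$ with their coefficient vectors in $\mathbb{C}^g$, and put
$e(x)=f(x)/(x-\alpha)$. Since $(x-\alpha)e\equiv0$, every polynomial $h$
satisfies
\begin{equation}
h\,e\equiv h(\alpha)\,e\pmod f.
\label{absorb}
\end{equation}
The coefficients of $e$ are monic rational polynomials in $\alpha$ of degrees
$0,\ldots,g-1$. They form a basis of $\mathbb{Q}(\alpha)$, so $\chi=Ae$ for some
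rational matrix $A$. Multiplication of $t+1$ polynomials modulo $f$ is also a
rational linear map, $\mu:(\mathbb{C}^g)^{\otimes(t+1)}\to\mathbb{C}^g$.

Now prepare $t+1$ copies of the state $e$ on bare qubits, using an ordinary
circuit for each, and load them. Apply $A\mu$ with postselection, and start
again on failure. The copies are in a product state, and each fault spoils at
most one of them, so at least one is exactly $e$. By (\ref{absorb}), the output
is a multiple of $\chi$ whatever the others are. If no copy is spoiled, the
multiple is proportional to $f'(\alpha)^t\neq0$. Thus an accepted state is
always correct, and an attempt without faults is accepted with a fixed positive
probability.

Fourth, we must turn such states into a gate. The usual injection of
$\ket{0}+\alpha\ket{1}$ applies $\alpha$ or $\alpha^{-1}$ with equal
probabilities~\cite{vmc}. Repeating it gives an unbiased random walk, whose
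expected time to reach the target can be infinite. I will choose a state that
biases the walk. Companion matrices are used for a related purpose in catalytic
embeddings~\cite{amy}.

Let $b=(1,\alpha,\ldots,\alpha^{g-1})^{\mathsf T}$, and let $\Gamma$ be the
rational companion matrix with $\Gamma b=\alpha b$. Since $\alpha$ is a simple
eigenvalue, there is a row vector $\eta$ with $\eta\Gamma=\alpha\eta$ and
$\eta b\neq0$. Because $|\alpha|=1$, the real symmetric matrix
$G=\mathrm{Re}(\eta^\dagger\eta)$ satisfies
\begin{equation}
\Gamma^{\mathsf T}G\,\Gamma=G,\qquad b^\dagger Gb>0.
\label{form}
\end{equation}
The first condition is a system of rational linear equations, and the second is
open. We may therefore replace $G$ by a {\em rational} symmetric matrix that
satisfies (\ref{form}). Put $G_\pm=(G\pm I)/2$, so that $G_+^2-G_-^2=G$, and
define
\begin{equation}
J=\begin{pmatrix}G_+\\ G_-\Gamma\end{pmatrix},\qquad
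J'=\begin{pmatrix}G_+\Gamma\\ G_-\end{pmatrix}.
\end{equation}
Then $J^{\mathsf T}J-J'^{\mathsf T}J'=G-\Gamma^{\mathsf T}G\Gamma=0$, so the
columns of $J$ and $J'$ have the same inner products.

It follows that $WJ=J'$ for some rational orthogonal matrix $W$. To find it,
move the columns into place one at a time by reflections
$I-2zz^{\mathsf T}/z^{\mathsf T}z$, where $z$ is the difference between the
current column and its target. Equality of the inner products makes $z$
orthogonal to the columns already placed.

Take $\chi=Jb$, and call its two halves $\chi_+=G_+b$ and $\chi_-=\alpha G_-b$.
Then
\begin{equation}
W\begin{pmatrix}\chi_+\\ \chi_-\end{pmatrix}
=\begin{pmatrix}\alpha\,\chi_+\\ \alpha^{-1}\chi_-\end{pmatrix},
\qquad \|\chi_+\|^2-\|\chi_-\|^2=b^\dagger Gb>0.
\end{equation}
Prepare $\chi$ by the third stage. Apply $W$ controlled by the data qubit; this
is a rational orthogonal matrix, so the second stage performs it. Then measure
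which half the resource is in, and discard it. The data qubit undergoes
$\mathrm{diag}(1,\alpha)$ with probability $q=\|\chi_+\|^2/\|\chi\|^2>1/2$, and
$\mathrm{diag}(1,\alpha^{-1})$ otherwise. Repeat until the net power of $\alpha$
is $+1$. The probability that this takes more than $\ell$ repetitions is at most
$(4q(1-q))^{\ell/2}$. We have performed the gate exactly.

The loops above are nested to a bounded depth, and each has an exponentially
decaying tail. Faults can spoil at most $t$ attempts of the third stage. The
total length therefore has an exponential tail, uniformly over patterns of at
most $t$ faults. This proves the claim. It also shows that, when faults occur
independently with probability $p$, a run contains more than $t$ of them with
probability $O(p^{t+1})$. Indeed, the chance that fault number $t+1$ is at the
$\ell$th location is at most $\binom{\ell-1}{t}p^{t+1}$ times this tail, and the
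sum over $\ell$ converges.

Stabilizer codes are algebraic. So are the codeword stabilized
codes~\cite{cws}, including the $((9,12,3))$ code~\cite{yu}, and Ouyang's
permutation-invariant codes~\cite{ouyang}. In fact, exact fault tolerance places
no restriction on the parameters of a code. The conditions for $\Pi$ to define
an $((n,K,d))$ code are polynomial equations with rational coefficients in the
real and imaginary parts of its entries. By Tarski's transfer
principle~\cite{bcr}, a system of polynomial equations with real algebraic
coefficients that has a real solution also has a real algebraic solution. If any
$((n,K,d))$ code exists, then so does one with exact gadgets.

\section{Codes without Exact Gadgets}
\label{converse}

The restriction to algebraic numbers might look like a defect of the
construction, since the physical gates are allowed to be arbitrary. I will now
show that it cannot be avoided. Call a code {\em balanced} if $\tr(\Pi\sigma)=0$
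for every Pauli operator $\sigma$ of weight one. Every pure code is balanced.

{\em If a balanced code has an exactly fault-tolerant error correction gadget
for some $t\geq1$, then it is equivalent to an algebraic code under one-qubit
unitaries. The same is true of a single balanced state, regarded as a code with
$K=1$, that has an exactly fault-tolerant preparation gadget.}

The proof uses only one branch of the gadget. It therefore applies with any
number of ancillas, with unbounded loops, and even with postselection. It starts
from the observation of Eastin and Knill~\cite{ek} that an infinitesimal change
in a gate is a local error. To obtain a statement about one fixed code, I will
differentiate numbers instead of varying gates.

A {\em derivation} of $\mathbb{R}$ is an additive map
$\xi:\mathbb{R}\to\mathbb{R}$ with $\xi(ab)=a\xi(b)+\xi(a)b$. A real number is
algebraic if and only if every derivation annihilates it~\cite{lang}. (For a
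transcendental $a$, include $a$ in a transcendence basis and extend
$\partial/\partial a$.) Fix a derivation $\xi$, extend it to $\mathbb{C}$ by
$\xi(a+ib)=\xi(a)+i\xi(b)$, and apply it to matrices entry by entry. It commutes
with the adjoint, obeys the Leibniz rule for products and tensor products, and
obeys the chain rule for polynomials with algebraic coefficients.

Choose a branch of the error correction gadget whose operator $M$, without
faults, does not annihilate $C$. Conditions (\ref{ft1}) and (\ref{ft2}) with
$s=0$ give
\begin{equation}
MB=cB\quad(c\neq0),\qquad (I-\Pi)M=0.
\label{nofault}
\end{equation}
The operator $M$ is multilinear, with integer coefficients, in the gates
$U_1,U_2,\ldots$ of the branch. Hence $\xi(M)$ is a sum of terms in each of
which one gate $U_j$ is replaced by $\xi(U_j)$. Such a term is the operator of
the same branch with the single fault $\xi(U_j)U_j^\dagger$. By (\ref{ft1}) with
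$s=1$,
\begin{equation}
\xi(M)B=cEB\qquad\text{for some }E\in\cE_1.
\end{equation}
Now apply $\xi$ to $MB=cB$ and multiply on the left by $I-\Pi$. The terms
$M\xi(B)$ and $\xi(c)B$ drop out by (\ref{nofault}), leaving
\begin{equation}
(I-\Pi)\,\xi(B)=(I-\Pi)\,EB.
\label{tangent}
\end{equation}
For the preparation of a state $B$ we have $M=cB$ and $\xi(M)=cEB$, which gives
(\ref{tangent}) directly. The rest of the argument is the same in both cases.

From $\Pi=BB^\dagger$ and (\ref{tangent}) we get
$(I-\Pi)\xi(\Pi)\Pi=(I-\Pi)E\Pi$. Applying $\xi$ to $\Pi^2=\Pi$ shows that
$\Pi\xi(\Pi)\Pi$ and $(I-\Pi)\xi(\Pi)(I-\Pi)$ vanish. Also, $\xi(\Pi)$ is
Hermitian. Writing $E=E_a+E_h$, with $E_a$ anti-Hermitian and $E_h$ Hermitian,
we find
\begin{equation}
\xi(\Pi)=[E_a,\Pi]+(I-\Pi)E_h\Pi+\Pi E_h(I-\Pi).
\label{necessary}
\end{equation}

So far the code has been arbitrary. For a balanced code we can eliminate $E_h$
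by an infinitesimal form of the Kempf--Ness argument~\cite{kn}. Applying $\xi$
to $\tr\Pi=K$ and $\tr(\Pi\sigma)=0$ shows that $\xi(\Pi)$ has zero trace
against all of $\cE_1$. In particular,
\begin{equation}
0=\tr\left(\xi(\Pi)E_h\right)
=\tr\left(\Pi[E_h,E_a]\right)+2\tr\left(\Pi E_h(I-\Pi)E_h\Pi\right).
\end{equation}
The commutator $[E_h,E_a]$ is a combination of Pauli operators of weight one, so
the first term is zero. The second is twice the squared Hilbert--Schmidt norm of
$(I-\Pi)E_h\Pi$, which must therefore vanish. Thus
\begin{equation}
\xi(\Pi)=[E_a,\Pi].
\label{rotation}
\end{equation}

The right side of (\ref{rotation}) is the derivative at $\tau=0$ of
$e^{\tau E_a}\Pi e^{-\tau E_a}$, and $e^{\tau E_a}$ is a product of one-qubit
unitaries. Let $\varphi$ be any polynomial with rational coefficients in the
entries of $\Pi$ that is invariant under such conjugations. By the chain rule,
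$\xi(\varphi(\Pi))=0$. This holds for every $\xi$, so $\varphi(\Pi)$ is
algebraic.

The invariant polynomials are spanned by the functions
$\tr[(\pi_1\otimes\cdots\otimes\pi_n)\Pi^{\otimes k}]$, where $\pi_j$ permutes
the $k$ copies of qubit $j$~\cite{rains1,grb}. These have integer coefficients.
They separate the orbits, as the invariants of any compact group do. The orbit
of $\Pi$ is therefore the set of Hermitian matrices $\Pi'$ with
$\varphi(\Pi')=\varphi(\Pi)$ for all these functions $\varphi$. Their real and
imaginary parts give equations with real algebraic coefficients, and finitely
many of them suffice by the Hilbert basis theorem. The system has the solution
$\Pi$, so by the transfer principle it has an algebraic solution. This proves
the claim.

Combining this with section~\ref{algebraic}, {\em a balanced code, and in
particular a pure code, has an exactly fault-tolerant universal set of gadgets,
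including error correction, if and only if it is algebraic up to one-qubit
unitaries.} Moreover, if it can be corrected exactly against one fault, it
supports exact universal computation against $\lfloor(d-1)/2\rfloor$ faults.

Some hypothesis like balance is needed. Append to the five-qubit code two qubits
in the state $\cos\theta\ket{00}+\sin\theta\ket{11}$, with $\cos^2\theta$
transcendental. The new code is not equivalent to an algebraic one. However, we
can simply discard the pair and prepare it again in every gadget. Any state of
two qubits differs from this one by an operator on the first qubit, so a fault
in the preparation causes only one error.

\section{The Six-Qubit Codes}

Both behaviors occur in a family of $((6,2,3))$ codes found by Du, Zhang, Poon,
and Zeng~\cite{du}. For $j=1,\ldots,5$, let $\ket{S_j}$ be the equal
superposition of the five-bit string with a single $1$ in place $j$ and its
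complement. Given a real orthogonal $5\times5$ matrix $O$, put
$x_j=(O_{j1}+iO_{j2})/2$ and $y_j=(O_{j3}+iO_{j4})/2$. The codewords are
\begin{equation}
\ket{\overline{0}}=\sum_j\left(x_j\ket{0}+y_j\ket{1}\right)\ket{S_j},\qquad
\ket{\overline{1}}=\sum_j\left(y_j^*\ket{0}-x_j^*\ket{1}\right)\ket{S_j}.
\end{equation}
They show that this code has distance three, that every Pauli operator of weight
one has expectation zero in every codeword, and that
\begin{equation}
\sum_{\sigma\text{ of weight }2}\langle\sigma\rangle^2
=\frac12+\frac12\sum_jO_{j5}^4.
\label{enumerator}
\end{equation}
The right side takes every value from $3/5$ to $1$.

When $O$ is algebraic, section~\ref{algebraic} gives exact gadgets for universal
computation. Now choose $O$ so that (\ref{enumerator}) equals $\pi/4$. The left
side is unchanged by one-qubit unitaries, and it is algebraic for any algebraic
state. The code and all its codewords are balanced, so section~\ref{converse}
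applies to each of them. This code corrects any single error, but it has no
exactly fault-tolerant error correction gadget, and not one of its codewords can
be prepared exactly fault-tolerantly. The gadgets of section~\ref{anycode} still
work for it to any desired accuracy.

No shorter example exists. A code with $K\geq2$ that corrects an error needs at
least five qubits, and the five-qubit code is unique up to one-qubit unitaries
and permutations~\cite{rains2}.

\section{Summary and Discussion}

I have shown that every quantum code supports universal fault-tolerant
computation at its full distance, to any accuracy, with $O(t\log(n/t))$
ancillas. The stabilizer formalism is needed only in a small register, which
visits the qubits of the block one at a time. Exact fault tolerance is a finer
property. Every algebraic code has it, and among pure codes there are no others,
up to one-qubit unitaries.

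Several questions remain. The ancilla bound applies to the gadgets of
section~\ref{anycode}; the exact gadgets need further qubits, whose number
depends on the algebraic numbers involved. I do not know whether the factor
$\log(n/t)$ is necessary, although it is not for the correction of stabilizer
codes~\cite{chao}. For codes that are not balanced, I have the sufficient
condition of section~\ref{algebraic} and the necessary condition
(\ref{necessary}), but no complete classification. Finally, the gadgets are
serial and tolerate $t$ faults in total, so they do not by themselves give a
threshold for a family of growing codes. Faster gadgets that use the structure
of particular non-additive codes would be needed to make those codes practical.

\end{document}
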